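# The Unconditional Logic of Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coecke's compositionality theorem says that a network of projectors outputs the composite of the labels along a path, provided that every projector occurs. We remove this proviso, keep the parallelism, and allow arbitrary multipartite labels. Any composite of $N$ labels along tracks of dimension at most $D$ is realized exactly, with the largest success probability that quantum mechanics permits, in an absolute constant number of time steps on $N^{\mathrm{poly}(D)}$ qubits. The protocol uses two-qubit gates, single-qubit measurements and parities of outcomes. In particular, every matrix product state of bounded bond dimension can be prepared deterministically in constant depth, with no assumption of symmetry, translation invariance or decay of correlations. For networks that branch like a tree we obtain depth $O(\log\log\log N)$.

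## 1. Introduction

Teleportation, gate teleportation and entanglement swapping share one mechanism, which Coecke isolated in [1]. Label each bipartite projector of a network by a function and follow a *path* through the network. The output is then the composite of the labels, in the order in which the path meets them. Thus $N$ functions can be composed in two time steps.

This statement is *conditional*: each projector must occur as a measurement outcome, and typically this is exponentially unlikely. For unitary labels, [1] removes the condition by moving corrections to the end of the path. It treats multipartite labels by example, and it asks for a systematic way of making networks unconditional.

The conditional statement for multipartite labels has since become a routine contraction of tensors (see [2]). We prove the unconditional one. Consider linear labels
$$f_k:\mathcal H_{k-1}\to\mathcal E_k\otimes\mathcal H_k,\qquad \dim\mathcal H_k\le D,\quad \dim\mathcal E_k\le q ,$$
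where the path continues along $\mathcal H_k$ and leaves the output $\mathcal E_k$ behind. Their composite is
$$F=f_N\circ\cdots\circ f_1:\ \mathcal H_0\to\mathcal E_1\otimes\cdots\otimes\mathcal E_N\otimes\mathcal H_N .\tag{1}$$
The bipartite case is $q=1$. For $\mathcal H_0=\mathbb C$, the composite is an arbitrary *matrix product state* (MPS) of bond dimension $D$. Our main result, Theorem 6.3, realizes every such $F$ exactly in constant depth. Success is certain whenever $F$ is proportional to an isometry, and has the optimal probability otherwise.

Applying the labels one by one takes depth of order $N$ [3]. Constant-depth fusion protocols are known for labels through which measurement errors can be pushed [4–8]. Translation-invariant MPS can be approximated to error $\epsilon$ in depth $O(\log\log(N/\epsilon))$ with measurements [9]. Combining [9] with the recent constant-depth synthesis of unitaries [10, 11] gives approximate constant-depth preparation of normal translation-invariant MPS, whose correlations decay exponentially.

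For general labels, the best bounds we know come from applying the depth compression of Folkertsma and Speelman [12] to a circuit of logarithmic depth. They are approximate. They give either constant depth with quasi-polynomially many qubits, or depth $O(\sqrt{\log N}\log\log N)$ with polynomially many. For fixed $D$, we obtain exactness, constant depth and polynomially many qubits together. For states, $N^{1+\epsilon}$ qubits suffice (Corollary 6.4). For trees we lower the depth to $O(\log\log\log N)$ (Theorem 7.1).

The proof sorts the information on the path by how long it survives. This gives a hierarchy of $D^2$ levels, in the spirit of Simon's factorization forests [13]. Using a theorem of Kitaev [14], we show that on each level the path behaves like a plain wire that is occasionally broken. A superposition of broken wires is easy to prepare. Port-based teleportation [15] then joins all the levels at once.

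## 2. Classical control

A *circuit* consists of layers of gates on disjoint sets of qubits. The gates are arbitrary one- and two-qubit unitaries, on any pair of qubits, and fan-out gates, that is, CNOTs with many targets. The *width* is the number of qubits. Ancillas start in $|0\rangle$. "Constant depth" means depth bounded by an absolute constant. We use three known facts.

**(a)** If $g$ has a classical constant-depth circuit of unbounded AND, OR and NOT gates, then $|x,y\rangle\mapsto|x,y\oplus g(x)\rangle$ has an exact constant-depth circuit that restores its ancillas. The width is polynomial in the classical size [16]. In particular, a qubit selected among $m$ candidates can be moved to a fixed empty place, at width $m^{O(1)}$.

**(b)** Every unitary in dimension $m$ has an exact constant-depth circuit of width $m^{O(1)}$ that restores its ancillas ([10]; [11, Theorem 1]).

**(c)** Fan-out gates can be replaced exactly by two-qubit gates, single-qubit measurements and Pauli corrections controlled by parities of the outcomes. Depth and width grow by constant factors ([17]; [11, §4.2]).

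By (c), the flow of classical information can be hidden inside fan-out gates, and we reason about unitary circuits only.

**Definition 2.1.** A circuit with a flag qubit *realizes* a linear map $F$ with *weight* $p$ if, for every input $\phi$, the part of the final state with the flag raised is $F\phi\otimes\xi$. Here $F\phi$ is on the output qubits, $\xi$ does not depend on $\phi$, and $\|\xi\|^2=p$. Vectors count as maps with domain $\mathbb C$.

The success probability is then $p\|F\phi\|^2$. An isometry realized with weight 1 is realized *unconditionally*. Weights multiply under composition and tensor product, since (a) combines the flags. By (b) and unitary dilation, any contraction between spaces of dimension at most $m$ is realized with weight 1 in constant depth and width $m^{O(1)}$.

**Lemma 2.2.** *Consider a circuit of depth $t$ and width $s$.*

*(i) If it realizes a unit vector with weight $p$, then weight $1-(1-p)^m$ is achieved in depth $t+O(1)$ and width $s(2m)^{O(1)}$.*

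*(ii) If it realizes an isometry with weight at least $1/4$, then weight 1 is achieved in depth $O(t+1)$ and width $s^{O(1)}$.*

**Proof:** For (i), run $m$ copies and move the first successful output to the output register.

Part (ii) is oblivious amplitude amplification [18]. Lower the weight to exactly $1/4$ with an extra flag, and call the resulting circuit $U$. Let $\Pi_0$ project on legal inputs with ancillas in $|0\rangle$, and let $\Pi_1$ project on the raised flag. Then $\Pi_0U^*\Pi_1U\Pi_0=\Pi_0/4$, and hence
$$-U(1-2\Pi_0)U^*(1-2\Pi_1)U\Pi_0=2\Pi_1U\Pi_0 .$$
Both reflections have constant depth by (a). ∎

## 3. Teleportation through ports

In port-based teleportation [15], the only correction is the choice of one among $n$ output ports. It has been used for depth reduction in [19, 20]. We need a version that is exact, has constant depth, and has width polynomial in $n$. We start from a variant of generalized phase estimation [21].

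**Lemma 3.1.** *Let $X$ be a unitary on $\mathbb C^a\otimes(\mathbb C^b)^{\otimes n}$ that commutes with permutations of the $n$ factors. Then $X$ has an exact constant-depth circuit of width $(a(n+1)^{b^2})^{O(1)}$.*

**Proof:** The entries of $U^{\otimes n}\otimes\bar U^{\otimes n}$ span a space of functions on $\mathrm U(b)$ of dimension at most $(n+1)^{2b^2}$. By Carathéodory's theorem, their Haar averages are reproduced by probabilities $w_U$ on at most $2(n+1)^{2b^2}+1$ unitaries. Put
$$\Gamma\psi=\sum_U\sqrt{w_U}\,|U\rangle\otimes U^{\otimes n}\psi .$$
To implement $\Gamma$, prepare the control register and fan it out to the $n$ factors. Then apply the $n$ controlled unitaries by (b), and undo the fan-out.

By Schur–Weyl duality, $(\mathbb C^b)^{\otimes n}=\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal M_\lambda$, where $\mathcal V_\lambda$ carries the irreducible representation $\pi_\lambda$ of $\mathrm U(b)$, of dimension $d_\lambda$. Moreover $X=\bigoplus_\lambda X_\lambda\otimes1$, with $X_\lambda$ acting on $\mathbb C^a\otimes\mathcal V_\lambda$. The vectors
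$$e_{\lambda ij}=\sum_U\sqrt{d_\lambda w_U}\,\pi_\lambda(U)_{ij}|U\rangle$$
are orthonormal, and
$$\Gamma(|\lambda,j\rangle\otimes\mu)=d_\lambda^{-1/2}\sum_ie_{\lambda ij}\otimes|\lambda,i\rangle\otimes\mu .$$
Let $\hat X$ act by $X_\lambda$ on $\mathbb C^a$ and the index $j$ of $e_{\lambda ij}$, and as the identity on the orthogonal complement. Then $\hat X\Gamma=\Gamma X$. So we apply $\Gamma$, apply $\hat X$ by (b), and reverse the circuit for $\Gamma$. ∎

Write $\Phi$ for the normalized maximally entangled state. We give each port an additional *blank* level $|\square\rangle$.

**Lemma 3.2.** *Take an input $\phi\in\mathbb C^d$ and $n$ pairs $\Phi_{A_iB_i}$. There is a constant-depth circuit of width $(2dn)^{O(d^2)}$, not acting on the $B_i$, whose flagged output is $\sum_i\phi_{B_i}\otimes\xi_i$. The vector $\xi_i$ is independent of $\phi$ and has a blank in $A_i$ only, and*
$$\sum_i\|\xi_i\|^2\ge1-3d^2n^{-1/3}.$$

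**Proof:** Let $\sigma$ range over the $d^2-1$ non-identity Weyl operators. The projector on $\Phi$ for the input and $A_i$ is $P_i=d^{-2}(1+\sum_\sigma\sigma_0\bar\sigma_i)$. Put $J_\sigma=\sum_i\bar\sigma_i$ and
$$\Xi=\sum_\sigma J_\sigma^*J_\sigma=n(d^2-1)+\sum_{i\ne j}(d\,\mathrm{swap}_{ij}-1).$$
Define $\Xi_i$ in the same way with port $i$ omitted. It commutes with $\Xi$, because $\Xi$ commutes with all permutations. The triangle inequality, applied to joint eigenvectors, gives $\Xi^{1/2}\le\Xi_i^{1/2}+d$.

Let $R=n^{2/3}$. Let $\Theta_i$ and $\Theta$ be the spectral projectors for $\Xi_i\le R^2$ and $\Xi\le(R+d)^2$. Then $\Theta_i\le\Theta$, and $\Theta_i$ commutes with $P_i$. By Cauchy–Schwarz over $\sigma$,
$$\sum_iP_i\Theta_i\le\Theta\Big(\sum_iP_i\Big)\Theta\le g:=\frac{n+d(R+d)}{d^2}.$$
Hence
$$K=g^{-1/2}\sum_i|0\rangle_0|\square\rangle_i\langle\Phi|_{0i}\otimes\Theta_i ,$$
extended by zero to states that already contain a blank, is a contraction. It commutes with permutations of the ports, and so does its standard unitary dilation. Lemma 3.1 implements that dilation, with $a=2d$ and $b=d+1$.

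The flagged output has the stated form, with $\|\xi_i\|^2=\tau(\Theta_i)/(gd^2)$, where $\tau$ is the normalized trace. Since $\tau(\Xi_i)\le nd^2$, Markov's inequality gives $\tau(\Theta_i)\ge1-d^2n^{-1/3}$. Summing over $i$ proves the bound. ∎

In a *tree of isometries*, each node maps one input wire to the input wires of its children and to some free outputs. The *Choi state* of an isometry $V$ is $(1\otimes V)\Phi$. We now nest teleportations, as is done in non-local computation [22, 23].

**Proposition 3.3.** *Let a tree of isometries have at most $h$ levels, at most $m$ nodes, and input wires of dimension at most $d$. Suppose that the Choi state of each node is realized with weight at least $1/2$, in depth $t$ and width $s$. Then the composite isometry is realized with weight at least $1/2$, in depth $t+O(1)$ and width $s(2dm)^{O(h+d^2)}$.*

**Proof:** Take $n=(12d^2m)^3$, so that Lemma 3.2 fails with probability at most $1/(4m)$. For a node on level $\ell$, prepare $n^\ell$ copies of its Choi state, indexed by strings $(i_1,\dots,i_\ell)$. The root has level 1. By Lemma 2.2(i), we can arrange that all preparations succeed with joint weight at least $3/4$.

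Teleport the input into the $n$ copies of the root. For each copy of each node, teleport each child wire into the $n$ copies of that child whose strings extend the string of the given copy. These teleportations act on disjoint registers, so they run simultaneously.

Call a copy *selected* if each teleportation leading to it raised its flag and put the blank in the port named by its string. This is a conjunction of known bits. Raise the final flag if all preparations succeeded and every node has a selected copy. Move the free outputs of the selected copies to fixed registers, using (a).

Fix a selection and apply Lemma 3.2 from the root downwards. The corresponding part of the state is the composite applied to $\phi$, tensored with a vector independent of $\phi$. The other teleportations act unitarily on that vector alone. Different selections give orthogonal vectors, so the total weight is at least $\frac34(1-\frac1{4m})^m>\frac12$. There are at most $mn^h$ copies, which gives the width. ∎

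## 4. Surviving information

A label $f:\mathcal H\to\mathcal E\otimes\mathcal H'$ has the *transfer map* $S(X)=\operatorname{tr}_{\mathcal E}fXf^*$, which is completely positive (CP). We call $f$ a *label for* $S$. Transfer maps compose as labels do. This section describes transfer maps that almost preserve $r$ directions and almost erase all the others.

An *algebra* is a direct sum $\bigoplus_iM_{d_i}$ of matrix algebras, with the Hilbert–Schmidt inner product. Adjoints, norms and singular values $s_1\ge s_2\ge\cdots$ of maps refer to this inner product. Singular values beyond the dimension are zero. We write
$$\mathrm{Ad}_g(X)=gXg^*,\qquad\Delta(X)=\operatorname{tr}(X)\,1,$$
and $S\preceq S'$ if $S'-S$ is CP.

The symbol $O_D$ hides a factor polynomial in $D$, and "small" means below a suitable inverse polynomial in $D$. All the usual norms agree up to such factors. The Choi matrix of $\Delta$ is the identity, so a Hermiticity-preserving map of norm $\eta$ is $\preceq O_D(\eta)\Delta$.

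Errors will later be summed along the path. It is therefore essential that both lemmas below have error of order $\eta$ rather than $\sqrt\eta$.

**Lemma 4.1.** *Let $\mathcal B,\mathcal B'$ be algebras of the same dimension, at most $D^2$. Let $\Lambda:\mathcal B\to\mathcal B'$ and $\Lambda':\mathcal B'\to\mathcal B$ be CP maps of norm $O_D(1)$, with $\Lambda'\Lambda=\mathrm{id}+O_D(\eta)$ and $\eta$ small. Then*
$$\Lambda=\alpha\circ\mathrm{Ad}_b+O_D(\eta)$$
*for a $\ast$-isomorphism $\alpha$ and a positive $b\in\mathcal B$ with $\|b\|,\|b^{-1}\|=O_D(1)$.*

**Proof:** Let the block sizes be $d_i$ and $d'_j$. Choose $O_D(1)$ Kraus operators $A$ for $\Lambda$ and $A'$ for $\Lambda'$, each going from one block to one block. Compare the Choi matrices of $\Lambda'\Lambda$ and $\mathrm{id}$:

- a product $A'A$ between different blocks of $\mathcal B$ is $O_D(\sqrt\eta)$;
- a product from block $i$ to itself is $c\,1+O_D(\sqrt\eta)$, and for each $i$ these scalars satisfy $\sum|c|^2=1+O_D(\eta)$.

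For each $i$, choose a pair $A_i,A_i'$ whose scalar has $1/|c|=O_D(1)$. It passes through some block $j(i)$ of $\mathcal B'$. For fixed $j$, the block matrix $(A_i'A_{i'})$, indexed by the $i,i'$ with $j(i)=j(i')=j$, is invertible and factors through $\mathbb C^{d'_j}$. Thus $\sum_{j(i)=j}d_i\le d_j'$. Since $\sum d_i^2=\sum d_j'^2$, the map $i\mapsto j(i)$ is a bijection and $d'_{j(i)}=d_i$. So $A_i'$ is square, with inverse of norm $O_D(1)$.

A Kraus operator $A$ into block $j(i)$ equals $(A_i')^{-1}(A_i'A)$. If it starts in a block other than $i$, it is $O_D(\sqrt\eta)$ and contributes $O_D(\eta)$ to $\Lambda$. If it starts in block $i$, it is within $O_D(\sqrt\eta)$ of a multiple of $(A_i')^{-1}$.

The Choi matrix of the component $i\to j(i)$ therefore has trace $O_D(\eta)$ on the complement of one line. Its second eigenvalue is then $O_D(\eta)$, so this component is $\mathrm{Ad}_{g_i}+O_D(\eta)$ for some $g_i$. Since $\|\Lambda^{-1}\|=O_D(1)$, also $\|g_i^{-1}\|=O_D(1)$. The polar decompositions of the $g_i$ give $\alpha$ and $b$. ∎

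We use the following result of Kitaev [14, §1.2 and Theorem 12.3]. Its constants are absolute.

> If $\Omega:M_D\to M_D$ is unital and CP, and $\|\Omega^2-\Omega\|_{cb}\le\eta$ with $\eta$ sufficiently small, then there are a finite-dimensional C\*-algebra $\mathcal B$ and unital CP maps $\mu:\mathcal B\to M_D$ and $\nu:M_D\to\mathcal B$ such that $\|\mu\nu-\Omega\|_{cb}$ and $\|\nu\mu-\mathrm{id}\|_{cb}$ are $O(\eta)$.

Our maps are not unital, and the similarity that makes them unital can be badly conditioned. The next proof keeps that similarity out of the error terms.

**Lemma 4.2.** *Let $S:M_D\to M_D$ be CP, with $\|S\|\le1$, $s_r(S)\ge1-\eta$ and $s_{r+1}(S)\le\eta$, where $r\ge1$ and $\eta>0$ is small. Then there are an algebra $\mathcal B$ of dimension $r$ and CP maps $\kappa:M_D\to\mathcal B$ and $\iota:\mathcal B\to M_D$, of norm at most $1+O_D(\eta)$, such that*
$$S=\iota\kappa+O_D(\eta).$$

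**Proof:** Write $\approx$ for equality up to $O_D(\eta)$. The map $A=S^*S$ is CP, and $A\approx P$, where $P$ projects orthogonally on its top $r$ eigenvectors.

*Making the map unital.* Put $u=2\sqrt D\,\eta$ and $h=A(1)+u1>0$. Since $\|A^2-A\|\le2\eta$, we have $A^2(1)\le A(1)+u1$, and hence $A(h)\le(1+u)h$. So $e=h-A(h)/(1+u)$ satisfies $0\le e\le h$ and $e\approx0$. Define
$$A'(X)=\frac{A(X)}{1+u}+\frac{\operatorname{tr}X}{\operatorname{tr}h}\,e .$$
Here $\operatorname{tr}h\ge\operatorname{tr}A(1)\ge\|A\|\ge1/2$. Thus $A'$ is CP, $A'\approx P$, $A'(h)=h$, and $A'(1)\le(1+2D)h$.

Set $\omega=\mathrm{Ad}_{h^{1/2}}$ and $\beta=\omega^{-1}A'$. The map $\beta$ is CP with $\beta(1)\le(1+2D)1$. So both $\beta$ and $\omega$ have norm $O_D(1)$, however large $h^{-1}$ is. The map
$$\Omega=(\beta\omega)^2=\beta A'\omega$$
is unital and CP, and $\Omega^2=\beta A'^3\omega\approx\Omega$.

*Factorizing.* Kitaev's theorem gives $\mathcal B,\mu,\nu$. Since $\nu\mu$ is invertible, $\dim\mathcal B\le D^2$. Taking traces of linear maps,
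$$\dim\mathcal B\approx\operatorname{Tr}\nu\mu\approx\operatorname{Tr}\Omega=\operatorname{Tr}A'^2\approx r ,$$
so $\dim\mathcal B=r$. The maps $\iota_0=\omega\mu$ and $\kappa_0=\nu\beta A'$ are CP, of norm $O_D(1)$, and
$$\kappa_0\iota_0=\nu\Omega\mu\approx\mathrm{id},\qquad P\iota_0\approx\omega\Omega\mu\approx\iota_0,\qquad\kappa_0P\approx\kappa_0 .$$
Hence $P\iota_0$ is a bijection from $\mathcal B$ to the range of $P$, with inverse of norm $O_D(1)$. For $X$ of norm 1, write $PX=P\iota_0y$. Then $\iota_0\kappa_0X\approx\iota_0\kappa_0\iota_0y\approx PX$. So $\iota_0\kappa_0\approx P$.

*Normalizing.* The CP map $G=\iota_0^*\iota_0$ satisfies
$$(\kappa_0\kappa_0^*)G=\kappa_0(\iota_0\kappa_0)^*\iota_0\approx\mathrm{id}.$$
By Lemma 4.1, $G\approx\alpha\,\mathrm{Ad}_b$. A $\ast$-isomorphism is unitary for our inner product, so $G^2=G^*G\approx(\mathrm{Ad}_b)^2$. Both $G$ and $\mathrm{Ad}_b$ are positive operators on the Hilbert space $\mathcal B$, with inverses of norm $O_D(1)$. Taking square roots gives $G\approx\mathrm{Ad}_b$.

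Now $\iota_1=\iota_0\mathrm{Ad}_{b^{-1/2}}$ satisfies $\iota_1^*\iota_1\approx\mathrm{id}$ and $P\iota_1\approx\iota_1$. As the dimensions agree, $\iota_1\iota_1^*\approx P$. Since $S\approx SP$, we may take $\iota=S\iota_1$ and $\kappa=\iota_1^*$. ∎

## 5. Paths in superposition

As in [1], a label $f$ names the unnormalized state $\Psi_f=\sum_a|a\rangle\otimes f|a\rangle$. We also use the map
$$M_f|a,b\rangle=(1\otimes\langle b|)f|a\rangle\in\mathcal E .$$
Up to the order of factors, $\Psi_f=\sum_{a,b}|a,b\rangle\otimes M_f|a,b\rangle$. The matrix $M_f^*M_f$ is the complex conjugate of the Choi matrix of the transfer map. This gives the following standard form of the Radon–Nikodym theorem for CP maps.

**Lemma 5.1.** *If $f,f'$ are labels for $S\preceq S'$, then $f=(C\otimes1)f'$ for a contraction $C:\mathcal E'\to\mathcal E$.*

**Proof:** We have $M_f^*M_f\le M_{f'}^*M_{f'}$, so $M_f=CM_{f'}$ with $\|C\|\le1$. ∎

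Such contractions act only on outputs, so they can be applied all along a path at the same time. It is therefore enough to prepare a path whose transfer maps dominate the ones we want.

The simplest example is $\mathrm{id}+\delta\Delta$. A path of such maps is a superposition over sets of *breaks*. Between two breaks all labels are identities. By Coecke's theorem that stretch is a single entangled pair, whatever its length. We need a slight extension of this example.

Let the track have basis $1,\dots,d,\bot$. For $1\le j<n$, partition $\{1,\dots,d\}$ into blocks, with diagonal projectors $p_{ji}$ summing to $1_d$. Let $\delta_j\ge0$, and put
$$Z_j=\sum_i\mathrm{Ad}_{p_{ji}},\qquad Q(X)=\langle\bot|X|\bot\rangle\,\frac{1_d}{d}.$$

**Lemma 5.2.** *There are labels $g_j$ for $Z_j+Q+\delta_j\Delta$, with outputs of dimension $O(d^3)$, such that $\Psi_{g_{n-1}\circ\cdots\circ g_1}$ is realized in constant depth and width $(2nd)^{O(1)}$, with weight*
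$$(d+1)^{-1}\prod_j\big(1+(d+1)\delta_j\big)^{-1}.$$

**Proof:** Let $\ast$ be a new symbol, meaning "no break". Define
$$g_j|a\rangle=\frac1{\sqrt d}\sum_{z=1}^d\Big(|\ast,z,y\rangle\otimes|a'\rangle+\sqrt{\delta_j}\sum_b|b,z,a\rangle\otimes|b\rangle\Big),$$
where $b$ ranges over $1,\dots,d,\bot$. If $a\ne\bot$, then $y$ is the block of $a$ and $a'=a$. If $a=\bot$, then $y=\bot$ and $a'=z$. Tracing out the three output registers gives $Z_j+Q+\delta_j\Delta$.

Prepare the normalized product state proportional to
$$\sum_{b_0}|b_0\rangle\otimes\bigotimes_j\Big(|\ast\rangle+\sqrt{\delta_j}\sum_b|b\rangle\Big)\otimes\frac1{\sqrt d}\sum_z|z\rangle .$$
Denote its register values by $b_0$ and $(b_j,z_j)$. They determine the track values $a_0=b_0,a_1,\dots,a_{n-1}$, and $a_j=\bot$ exactly when $b_j=\bot$.

Call $j$ a *reset* if $b_j\ne\ast$ or $b_{j-1}=\bot$. Its value is $b_j$ if $b_j\neq\ast$, and $z_j$ otherwise. Then $a_j$ is the value of the last reset at or before $j$. This is a constant-depth classical computation. By (a), we can write the third output register of every $g_j$, and the final value $a_{n-1}$, into fresh registers.

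The result is the normalization of $\Psi_{g_{n-1}\circ\cdots\circ g_1}$. The stated weight is the reciprocal of the squared norm of that vector. ∎

**Proposition 5.3.** *Let $S_1,\dots,S_n$ be CP maps on $M_D$ of norm at most 1, with labels $f_j$ whose outputs have dimension at most $D^2$. Let $1\le r\le D^2$ and $0<\theta\le1$. Assume that $s_{r+1}(S_j)\le\theta$ for $j<n$, and put*
$$\varepsilon_j=1-s_r(S_{j+1}S_j)\qquad(1\le j<n).\tag{2}$$
*Then $\Psi_{f_n\circ\cdots\circ f_1}$ is realized in constant depth and width $(2nD)^{O(1)}$, with weight at least*
$$\exp\Big(-O_D\Big(1+n\theta+\sum_j\varepsilon_j\Big)\Big).$$

**Proof:** Set $\varepsilon_0=\varepsilon_n=1$ and $\eta_j=\theta+\varepsilon_{j-1}+\varepsilon_j$. Call $j$ *good* if $\eta_j$ lies below a fixed inverse polynomial in $D$, small enough for the uses of Lemmas 4.1 and 4.2 that follow.

For good $j$ we have $s_r(S_j)\ge1-\eta_j$ and $s_{r+1}(S_j)\le\eta_j$. Lemma 4.2 gives $\mathcal B_j,\iota_j,\kappa_j$, and we may assume that both maps have norm at most 2. For other $j$, take $\mathcal B_j=\mathbb C$ and $\iota_j=\kappa_j=0$. In both cases
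$$S_j\preceq\iota_j\kappa_j+\delta_j'\Delta,\qquad\delta_j'=O_D(\eta_j).$$

Suppose that $j$ and $j+1$ are both good, and write $\approx$ for equality up to $O_D(\eta_j+\eta_{j+1})$. With $\Lambda=\kappa_{j+1}\iota_j$ we have $S_{j+1}S_j\approx\iota_{j+1}\Lambda\kappa_j$. By (2) and the norm bounds in Lemma 4.2, all $r$ singular values of $\Lambda$ are $\approx1$. So $\Lambda^*\Lambda\approx\mathrm{id}$.

Lemma 4.1 now gives $\Lambda\approx\alpha\,\mathrm{Ad}_b$. Here $b^4\approx\Lambda^*\Lambda(1)\approx1$, so $\Lambda\approx\alpha$. Working from left to right, identify $\mathcal B_{j+1}$ with $\mathcal B_j$ through $\alpha$. Then $\kappa_{j+1}\iota_j\approx\mathrm{id}$.

Put $d=D^2$. Embed each $\mathcal B_j$ as block-diagonal matrices in a corner of $M_d$, in the same way throughout each run of good indices. Let $Z_j$ use these blocks, with unused basis vectors as singletons. Extend $\iota_j$ to $M_{d+1}$ by first projecting orthogonally on $\mathcal B_j$. That projection is CP and is $\preceq Z_j$. Hence, for every $j<n$,
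$$\kappa_{j+1}\iota_j\preceq Z_j+O_D(\eta_j+\eta_{j+1})\Delta .$$

We route the remainder $\delta_j'\Delta$ through the level $\bot$. With $c=1/(2D^3)$, define
$$\hat\iota_j(X)=\iota_j(X)+c\,\langle\bot|X|\bot\rangle\,1,\qquad\hat\kappa_j(Y)=\kappa_j(Y)+c^{-1}\delta_j'\operatorname{tr}(Y)\,|\bot\rangle\langle\bot| .$$
These are CP maps of norm $O_D(1)$, and $c\,\kappa_{j+1}(1)\le1_d/d$. Therefore
$$S_j\preceq\hat\iota_j\hat\kappa_j,\qquad\hat\kappa_{j+1}\hat\iota_j\preceq Z_j+Q+\delta_j\Delta,\qquad\delta_j=O_D(\eta_j+\eta_{j+1}).$$

Choose labels $u_j$ for $\hat\kappa_j$ and $v_j$ for $\hat\iota_j$, with outputs of dimension at most $D(d+1)$. The protocol has four steps.

1. Prepare $\Psi_{g_{n-1}\circ\cdots\circ g_1}$ by Lemma 5.2.
2. Turn each $g_j$ into $u_{j+1}\circ v_j$ by Lemma 5.1.
3. Apply $v_n$ to the final track and the transpose of $u_1$ to the initial one. This gives the state labelled by $(v_n\circ u_n)\circ\cdots\circ(v_1\circ u_1)$.
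4. Turn each $v_j\circ u_j$ into $f_j$ by Lemma 5.1.

Steps 2 and 4 have weight 1. Step 3 applies two linear maps of norm $O_D(1)$, so it divides the weight by at most $O_D(1)$. Step 1 has weight at least $\exp(-O_D(1+\sum_j\eta_j))$, which gives the claim. ∎

## 6. Multipartite labels

Before stating the theorem, consider the isometric labels
$$f_k=\cos\theta_k\,|0\rangle\otimes U_k+\sin\theta_k\,|1\rangle\otimes U_k' ,$$
with arbitrary unitaries $U_k,U_k'$. If $\sum_k\theta_k^2=O(\log N)$, little information leaks per step, and Proposition 5.3 applies with $r=D^2$. If instead the path forgets its input quickly, the proposition applies with $r=1$ to long blocks of labels. In general, different parts of the information are lost at very different rates, and these rates vary along the path. We will use each value of $r$ in turn.

Let $N\ge2$, and let $\psi\in\mathcal E_1\otimes\cdots\otimes\mathcal E_N$ be a unit vector of Schmidt rank at most $D$ across each cut of the chain. Given labels $f_k$ and an interval $I$, write $f_I$ for their composite over $I$, $T_I$ for its transfer map, and $M_I=M_{f_I}$. Put $\gamma=1/(2ND)$.

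**Lemma 6.1.** *There are labels $f_k:\mathbb C^D\to(\mathcal E_k\oplus\mathbb C^{D^2})\otimes\mathbb C^D$ such that:*

*(i) $\frac12<\|T_I\|\le1$ and $T_I\succeq\frac12\gamma^2\Delta$ for every nonempty interval $I$;*

*(ii) the vector $\tilde\psi=M_{[1,N]}|1,1\rangle$ has norm at most 1, and its component in $\bigotimes_k\mathcal E_k$ is $a\psi$ with $a^2>\frac12$.*

**Proof:** Let $\rho_k>0$ be the diagonal matrix of squared Schmidt coefficients at cut $k$, with $\rho_0=\rho_N=1$. Expand the right Schmidt vectors at each cut in those at the next. This gives matrices $A_k^x$ with
$$\psi=\sum_xA_N^{x_N}\cdots A_1^{x_1}|x\rangle,\qquad\sum_xA_k^{x*}A_k^x=1,\qquad\sum_xA_k^x\rho_{k-1}A_k^{x*}=\rho_k .$$
The matrices $\rho_k^{-1/4}A_k^x\rho_{k-1}^{1/4}$ describe the same state. Their transfer map $T_k^0$ sends $\rho_{k-1}^{1/2}$ to $\rho_k^{1/2}$, and its adjoint does the reverse. So $T_k^{0*}T_k^0$ is a positive map with a positive definite fixed point, and its powers are bounded. Being self-adjoint, it has norm 1.

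Pad all tracks with zeros to dimension $D$. Add $D^2$ Kraus operators, indexed by the new summand $\mathbb C^{D^2}$, and rescale to obtain
$$T_k=\frac{T_k^0+\gamma\Delta}{1+\gamma D}.$$
Since $\|\Delta\|=D$, we have $\|T_k\|\le1$. Also $(1+\gamma D)^N\le e^{1/2}<2$. These two bounds give (ii). Evaluating $T_I$ between the unit vectors $\rho^{1/2}$ at the two ends of $I$ gives $\|T_I\|>\frac12$.

If $|I|\ge2$, let $I'$ be $I$ without its endpoints. Then
$$T_I\succeq\tfrac12\gamma^2\,\Delta T_{I'}^0\Delta=\tfrac12\gamma^2\operatorname{tr}\big(T_{I'}^0(1)\big)\Delta\succeq\tfrac12\gamma^2\Delta .$$
The case $|I|=1$ is immediate. ∎

**Lemma 6.2.** *For these labels there are successively coarser partitions $\mathcal P_{D^2},\dots,\mathcal P_0$ of $[1,N]$ into intervals. The first consists of singletons and the last of one interval. If $I\in\mathcal P_{r-1}$ is the union of the consecutive intervals $I_1,\dots,I_n\in\mathcal P_r$, then the maps $S_j=T_{I_j}$ satisfy*
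$$s_{r+1}(S_j)\le1/N\quad(j<n),\qquad\sum_j\varepsilon_j\le2r\ln N+1,$$
*with $\varepsilon_j$ as in (2).*

**Proof:** We maintain the property that $s_{r+1}(T_I)\le1/N$ for all $I\in\mathcal P_r$ except possibly the last. For $r=D^2$ it is trivial.

Given $\mathcal P_r$, group its intervals from left to right. Close a group as soon as its sum $\sum_j\varepsilon_j$ reaches $2r\ln N$. Since $\varepsilon_j\le1$, the stated bounds hold.

In a closed group, either the even or the odd indices $j$ contribute at least $r\ln N$. The pairs $S_{j+1}S_j$ with $j$ of that parity are disjoint. The exterior-power norm $\|\wedge^rS\|=s_1(S)\cdots s_r(S)$ is submultiplicative, and is at most $s_r(S)$ for a contraction. With the product taken over that parity,
$$s_r(T_I)^r\le\|\wedge^rT_I\|\le\prod_j(1-\varepsilon_j)\le N^{-r}.$$
So the property holds for $\mathcal P_{r-1}$.

For $\mathcal P_0$ it says that every interval but the last has $\|T_I\|\le1/N\le\frac12$. By Lemma 6.1(i), there is only one interval. ∎

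**Theorem 6.3.** *Let $F\ne0$ be the composite (1) of $N\ge2$ arbitrary labels.*

*(i) The map $F/\|F\|$ is realized with weight 1, in depth bounded by an absolute constant and width $q^{O(1)}N^{\mathrm{poly}(D)}$. Thus, on a unit input $\phi$, the protocol announces success with probability*
$$\frac{\|F\phi\|^2}{\|F\|^2}$$
*and then outputs exactly $F\phi/\|F\phi\|$. If $F$ is proportional to an isometry, in particular if it is a state, the protocol is unconditional.*

*(ii) Any protocol whose successful branches always output a multiple of $F\phi$ succeeds with at most this probability, on every input.*

**Proof:** *States.* Let $\psi$ be as above. Its reduced state on one site has rank at most $D^2$. We may therefore assume $\dim\mathcal E_k\le D^2$, and embed into the true output spaces at the end by (b). Take the labels of Lemma 6.1 and the partitions of Lemma 6.2.

For each interval $I$, put $J_I=M_I^*M_I\ge\gamma^2/2$. Then $V_I=M_IJ_I^{-1/2}$ is an isometry with domain $\mathbb C^{D^2}$. Let $f_I'$ be the label with $M_{f_I'}=J_I^{1/2}$. It is a label for $T_I$ with output $\mathbb C^{D^2}$, and $f_I=(V_I\otimes1)f_I'$.

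Let $I\in\mathcal P_{r-1}$ have children $I_1,\dots,I_n\in\mathcal P_r$, and put $g=f_{I_n}'\circ\cdots\circ f_{I_1}'$. This is another label for $T_I$. Hence $W_I=M_gJ_I^{-1/2}$ is an isometry, and
$$V_I=(V_{I_1}\otimes\cdots\otimes V_{I_n})\,W_I .$$
So $V_{[1,N]}$ is the composite of a tree of isometries. The tree has $D^2+1$ levels, at most $(D^2+1)N$ nodes, and wires of dimension $D^2$. Its leaves are the small isometries $V_{\{k\}}$, whose Choi states are prepared by (b).

For an inner node, Proposition 5.3 with $\theta=1/N$ and Lemma 6.2 realize $\Psi_g$ with weight at least $N^{-\mathrm{poly}(D)}$. The Choi state of $W_I$ is obtained by applying $D^{-1}(J_I^{-1/2})^{\mathsf T}$ to the two end tracks of $\Psi_g$. This map has squared norm at most $8N^2$, so the weight is still at least $N^{-\mathrm{poly}(D)}$. Lemma 2.2(i) raises it to $1/2$.

Proposition 3.3 now realizes $V_{[1,N]}$ with weight at least $1/2$, in constant depth and width $N^{\mathrm{poly}(D)}$. Feed it the normalization of $J_{[1,N]}^{1/2}|1,1\rangle$. The output is $\tilde\psi/\|\tilde\psi\|$. Projecting each site on $\mathcal E_k$ realizes $\psi$ with weight at least $1/4$.

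*Maps.* Write $F=V|F|$, where $V=F|F|^{-1}$ is an isometry on the support of $|F|$. Order the factors of its Choi state as reference, $\mathcal E_1,\dots,\mathcal E_N,\mathcal H_N$. This state has Schmidt rank at most $D$ across every cut. By the first part and Lemma 2.2(i), it is realized with weight at least $1/2$. Proposition 3.3 for a single node, followed by Lemma 2.2(ii), realizes $V$ with weight 1. Precede this circuit by the contraction $|F|/\|F\|$. This proves (i).

*Optimality.* A Kraus operator $K$ of a successful branch satisfies $K\phi\in\mathbb C\,F\phi$ for all $\phi$. By linearity, $K=c_KF$. From $\sum K^*K\le1$ we get $\sum|c_K|^2\le\|F\|^{-2}$, which proves (ii). ∎

If the depth may depend on $D$, the width becomes nearly linear.

**Corollary 6.4.** *Fix $D$, $q$ and $\epsilon>0$. Every MPS on $N$ sites with these dimensions is prepared exactly and unconditionally, in depth independent of $N$ and width $O(N^{1+\epsilon})$.*

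**Proof:** Split $[1,N]$ recursively into at most $m=\lceil N^{1/k}\rceil$ intervals, reaching singletons after $k$ levels. The support of the reduced state of an interval has dimension at most $D^2$. It lies in the tensor product of the supports of the subintervals.

The Choi state of each such inclusion has Schmidt rank at most $D^2$ across every cut, since the sites to the right of the cut form an interval. So the inclusion is a composite of the form (1). Theorem 6.3 realizes it unconditionally with width $m^{\mathrm{poly}(D)}$. Run the $k$ levels in sequence. There are $O(N)$ inclusions, so $k=\lceil\mathrm{poly}(D)/\epsilon\rceil$ suffices. ∎

## 7. Branching paths

Multipartite labels also allow a path to branch. An *acyclic network* is a tree on $N$ vertices of degree at most $k$. Each vertex carries a tensor with one output of dimension at most $q$ and one track of dimension at most $D$ for each incident edge. Contracting the tracks gives a vector $\psi$.

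**Theorem 7.1.** *Fix $k$, $q$ and $D$. If $\psi\ne0$, then $\psi/\|\psi\|$ is prepared exactly and unconditionally in depth $O(\log\log\log N)$ and width polynomial in $N$.*

**Proof:** We first balance the network in the usual way. Split a connected cluster by deleting one vertex. That vertex and the remaining components become its subclusters.

- If the cluster has at most two boundary edges, delete a centroid. Each component has at most half the size and at most three boundary edges.
- If it has three, delete the median of their inner endpoints. Each component has at most two boundary edges.

After $O(\log N)$ steps all clusters are single vertices. The reduced state of each cluster has rank at most $D^{\max(3,k)}$. The inclusions of supports thus form a tree of isometries of bounded dimension and arity, whose composite is $\psi/\|\psi\|$. Bound its height by a power of two $L=O(\log N)$, with $L\ge4$.

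For $\ell$ dividing $L$, cut this tree after every $\ell$ levels and call the pieces *$\ell$-blocks*. Each has $2^{O(\ell)}$ nodes. Define
$$b_0=0,\quad b_1=2,\quad b_{j+1}=\min\{\lfloor3b_j/2\rfloor,\log_2L\},\qquad\ell_j=L/2^{b_j}.$$
The $b_j$ increase strictly until $\ell_J=1$, where $J=O(\log\log L)$. The Choi states of the 1-blocks are prepared by (b).

An $\ell_j$-block is a tree of $\ell_{j+1}$-blocks with at most $h_j=2^{b_{j+1}-b_j}$ levels. Apply Proposition 3.3 to it, with half of a maximally entangled state as input. This passes from Choi states of $\ell_{j+1}$-blocks to Choi states of $\ell_j$-blocks, keeping the weight at least $1/2$. It adds $O(1)$ to the depth and multiplies the width by $2^{O(h_j\ell_j)}$.

Now $h_0\ell_0=4L$, and $h_j\ell_j\le L\,2^{-b_j/2}$ for $j\ge1$. Hence $\sum_jh_j\ell_j=O(L)$. The total width is $2^{O(L)}=N^{O(1)}$, and the total depth is $O(J)$. Lemma 2.2(ii) makes the protocol unconditional. ∎

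## 8. Discussion

The passage from sequential to parallel composition in [1] moves measurement errors through the labels. Theorem 6.3 shows that, with enough ancillas, this property of the labels is unnecessary. A bound on the dimension of the tracks suffices. The theorem also covers networks on rings and on strips of bounded width, since their states have bounded Schmidt rank along a chain.

The ancillas and the long-range gates are essential to our construction. We claim nothing for a line with a bounded number of qubits per site. The exponent $\mathrm{poly}(D)$ is large, so the result is one of principle. As in [11], gates have arbitrary real parameters and classical parity computations are not counted in the depth. The hierarchy of Lemma 6.2 is found greedily, but we have not analysed the cost of computing all the gates.

Two questions remain open. The first is whether acyclic networks admit constant depth at polynomial width. The second is whether paths admit constant depth at width polynomial in both $N$ and $D$. The latter would need an argument that does not remove one singular value at a time.
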